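\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{graphicx}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\steprule}{\par\nopagebreak\noindent\rule{\linewidth}{0.4pt}\par}
\tikzset{over/.style={preaction={draw=white,line width=5pt}}}

\title{A greedy algorithm for alternating link equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haider and Tsvietkova showed that one can decide in polynomial time whether two alternating diagrams represent the same link. We give a simpler proof. Starting from one crossing, we explore a prime diagram edge by edge, and at each edge perform the outermost flype that brings a crossing onto it. The result is a normal form. No decomposition into characteristic tangles is needed: given the flyping theorem, the argument rests on the fact that two closed curves in a sphere cannot cross exactly once. Composite and split links are treated in full.
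\end{abstract}

\maketitle

\section{Introduction}

The basic algorithmic question of knot theory is whether two pictures show the same link. Unless stated otherwise, our links are unoriented, have unordered components, and are taken up to ambient isotopy in $S^3$.

\vspace{0.08in}
\textsc{link equivalence.} \textit{Decide whether the links presented by two diagrams are isotopic.}
\vspace{0.08in}

This problem is decidable \cite{Matveev, CoLack}, but no efficient algorithm is known; see \cite{LackReid} for recent progress. We are concerned with the following special case.

\vspace{0.08in}
\textsc{alternating link equivalence.} \textit{Decide whether the links presented by two alternating diagrams are isotopic.}
\vspace{0.08in}

Here one can use the flyping theorem, conjectured by Tait and proved by Menasco and Thistlethwaite \cite{MT}. It connects any two reduced prime alternating diagrams of a link by the moves of Figure \ref{flype}. A link can have exponentially many such diagrams, so the theorem does not by itself give a fast algorithm.

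\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\draw (0,-0.4) .. controls (0.7,-0.4) and (0.7,0.4) .. (1.4,0.4) -- (4.1,0.4);
\draw[over] (0,0.4) .. controls (0.7,0.4) and (0.7,-0.4) .. (1.4,-0.4) -- (4.1,-0.4);
\draw[fill=gray!20] (2.1,0) circle (0.65);
\node at (2.1,0) {$T$};
\draw[dashed,blue] (2.05,0) ellipse (1.35 and 1.05);
\node at (0.25,0) {$c$};
\node at (0.7,1) {$\alpha$};
\node at (0.7,-1) {$\beta$};
\node at (3.8,0) {$\mu$};
\draw[<->] (4.8,0) -- (5.8,0);
\begin{scope}[xshift=6.5cm]
\draw (0,-0.4) -- (2.6,-0.4) .. controls (3.3,-0.4) and (3.3,0.4) .. (4,0.4);
\draw[over] (0,0.4) -- (2.6,0.4) .. controls (3.3,0.4) and (3.3,-0.4) .. (4,-0.4);
\draw[fill=gray!20] (1.9,0) circle (0.65);
\node[yscale=-1] at (1.9,0) {$T$};
\draw[dashed,blue] (1.95,0) ellipse (1.35 and 1.05);
\end{scope}
\end{tikzpicture}
\caption{A flype moves the crossing $c$ past the tangle $T$ and turns $T$ over. The dashed curves are the flyping circles of the flype and of its inverse.}
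\label{flype}
\end{figure}

The possible positions of flypes have been described through flyping circuits by Sundberg and Thistlethwaite \cite{ST}, through characteristic squares by Lackenby \cite{Lackenby}, and through a canonical decomposition of projections by Quach Hongler and Weber \cite{QW}. Codes for alternating knots that take all flypes into account were constructed by Rankin, Schermann and Smith \cite{RSS} and by Souli\'e \cite{Soulie}. Kharlampovich and Vdovina \cite{KhVd} found algorithms of low complexity for restricted families of alternating knots.

Haider and Tsvietkova \cite{HT} proved that \textsc{alternating link equivalence} is in P. Their algorithm finds the characteristic squares of two prime diagrams and arranges them in a hierarchy. It then compares the tangles level by level, as colored plane graphs or as cyclic lists, keeping track of how their ends are attached. Its justification uses the structure theory of characteristic squares from \cite{Lackenby}.

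We prove the same theorem without that theory, and without ever comparing two tangles. Our procedure for a prime diagram has one rule. It freezes the crossings one at a time, each time following an edge out of the frozen part; before freezing the crossing at the end of this edge, it performs the outermost flype that brings a crossing onto the edge. The only planar input is Lemma \ref{disjoint}: two flyping circles are disjoint, or else they belong to one cyclic chain of tangles. The same lemma shows that $n$ flypes suffice between two prime alternating diagrams of a link with $n$ crossings, where \cite{HT} has $2n^2$.

Composite links are dealt with in a remark in \cite{HT}. We give the details, because a link is not determined by the isotopy types of its prime factors: one must also know which components are joined, and with which orientations. A reader interested only in prime diagrams can skip Subsection \ref{sums} and stop after Proposition \ref{records}.

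Section \ref{pre} collects the classical results we use and proves Lemma \ref{disjoint}. Section \ref{flypes} bounds the number of flypes. Section \ref{algorithm} gives the algorithm and proves it correct, and Section \ref{Poly} estimates its running time.

\section{Acknowledgements}

The main theorem is due to Haider and Tsvietkova, and several of our ingredients are also borrowed. We take the term flyping circle from Kindred \cite{Kindred}, and our necklaces are essentially the flyping circuits of \cite{ST}. Boyle \cite[Section 3]{Boyle} showed that consecutive flypes can be merged or reordered; Proposition \ref{bound} is a version of this, with its own proof. Lemma \ref{factors} is Hashizume's theorem \cite{Hashizume} with the components tracked, and we prove it by the standard argument found in \cite{Hatcher, Melikhov}. Encoding a plane graph by exploring it from a root \cite{Weinberg} and encoding a tree by sorted lists \cite{AHU} are both classical. What is offered as new is the greedy rule and the proof that it gives a normal form.

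\section{Preliminaries: diagrams, flyping circles, and connected sums}\label{pre}

\subsection{Facts from knot theory.} A diagram is a 4-valent graph in $S^2$ with crossing information. We color its regions in checkerboard fashion. Call a diagram \textit{prime} if it is connected, has at least two crossings, and no simple closed curve meeting it transversally in just two points of its edges has crossings on both sides. In a prime diagram the regions are discs, the four regions at a crossing are distinct (so the diagram is reduced), and two regions share at most one edge. A link is \textit{prime} if it is non-split, is not the unknot, and has an unknot as a summand whenever it is written as a connected sum of two links.

\begin{thm}[{\cite{Menasco}; see \cite[Chapters 4 and 5]{Lickorish}, also for non-triviality}]\label{menasco}
A connected alternating diagram represents a non-split link, and a prime alternating diagram represents a prime link.
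\end{thm}

A \textit{marking} of a link or a diagram orients the components and gives them distinct names. To \textit{turn over} a diagram is to rotate it by $\pi$ about an axis in the projection sphere. Flypes take prime alternating diagrams to prime alternating diagrams, and they carry markings along.

\begin{thm}[{\cite[Main Theorem]{MT}}]\label{tait}
Let $D, D'$ be prime alternating diagrams of links $L, L'$. Every homeomorphism $(S^3,L)\to(S^3,L')$ that preserves the orientation of $S^3$ is isotopic, through homeomorphisms of pairs, to a composition of flypes, planar isotopies and turnings over that takes $D$ to $D'$.
\end{thm}

In particular, prime alternating diagrams of the same marked link are related by these moves as marked diagrams. See \cite{Boyle, MM} for other uses of this form of the theorem.

\subsection{Flyping circles and necklaces.} Let $D$ be a prime alternating diagram. A \textit{flyping circle} is a simple closed curve that passes through one crossing $c$ between opposite corners, meets $D$ in exactly two other points, transversally in edges, and has crossings on both sides. It runs through two regions $\alpha,\beta$ of one color, which meet at $c$ and are called its \textit{poles}, and through one region $\mu$ of the other color. We take flyping circles up to isotopy preserving $D$, so a circle is determined by $c$ and $\mu$. The region $\mu$ does not touch $c$, since otherwise the circle would just go around the corner of $\mu$ at $c$ and have no crossing on one side. Hence the two edges that the circle crosses do not end at $c$.

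A flyping circle and a choice of one of its sides specify a flype, which we say \textit{moves} $c$. The flype changes $D$ only in a slightly larger disc, its \textit{support}. Choosing the other side gives the same result turned over. A move as in Figure \ref{flype} with no crossings on one side of the dashed curve at most turns $D$ over, and we do not count it as a flype.

\begin{lemma}\label{disjoint}
Two flyping circles with different pairs of poles can be made disjoint. In particular, they pass through different crossings.
\end{lemma}

\begin{proof}
Two closed curves in $S^2$ cannot meet in a single transverse point. If both circles passed through $c$, their poles would be the four regions at $c$. Their third regions would have different colors and not touch $c$. The circles would thus share no region and cross only at $c$, which is impossible.

The circles share at most one region of each color, since two shared regions of one color would be the poles of both. If they share two regions, both circles cross the unique edge between them. So all intersections lie in one disc, consisting of a region or of two regions glued along an edge, and each circle meets this disc in one arc. After we straighten the arcs, the circles cross at most once, and hence not at all.
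\end{proof}

Now fix the poles $\alpha,\beta$ of a flyping circle. A \textit{gap} is a region that shares an edge with each pole. Join a point of $\alpha$ to a point of $\beta$ by one arc through each gap. These arcs cut $D$ into a cyclic sequence of tangles, the \textit{beads} of the \textit{necklace} with poles $\alpha,\beta$. A crossing that touches both poles lies between two gaps, so it is a bead by itself; call such a bead \textit{single}. The flyping circles with poles $\alpha,\beta$ are exactly the curves through a single bead and a gap not next to it. In particular, there are at least three beads, and every single bead lies on such a circle. The flype transfers the single bead to the gap and turns over the beads it passes.

\begin{rem}\label{row}
A \textit{row} is a run of consecutive beads that omits at least one bead; see Figure \ref{rowfig}. By flypes with poles $\alpha,\beta$ supported in a row, we can put its single beads in any positions among its other beads. \textit{The resulting marked diagram depends only on the final order of the row.} Indeed, a non-single bead is turned over exactly when the number of single beads to its left changes by one. The crossing information and the marking at the single beads are dictated by the rest of the diagram.
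\end{rem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\draw (0,-0.4) -- (2.8,-0.4) .. controls (3.4,-0.4) and (3.4,0.4) .. (4,0.4) -- (4.7,0.4);
\draw[over] (0,0.4) -- (2.8,0.4) .. controls (3.4,0.4) and (3.4,-0.4) .. (4,-0.4) -- (4.7,-0.4);
\draw (4.7,-0.4) -- (5.4,-0.4) .. controls (6,-0.4) and (6,0.4) .. (6.6,0.4) -- (9,0.4);
\draw[over] (4.7,0.4) -- (5.4,0.4) .. controls (6,0.4) and (6,-0.4) .. (6.6,-0.4) -- (9,-0.4);
\draw[fill=gray!20] (2.1,0) circle (0.62);
\draw[fill=gray!20] (4.7,0) circle (0.62);
\draw[fill=gray!20] (7.4,0) circle (0.62);
\draw[fill=gray!65] (-1,-0.65) rectangle (0,0.65);
\draw[fill=gray!65] (9,-0.65) rectangle (10,0.65);
\draw[dashed,blue] (3.45,0) ellipse (2.55 and 1.2);
\node at (0.5,0.65) {$e$};
\node at (6.6,1.1) {$\alpha$};
\node at (6.6,-1.1) {$\beta$};
\end{tikzpicture}
\caption{A row of five beads, two of them single. The dark boxes stand for the rest of the necklace. The flype along the dashed circle brings the rightmost single bead onto the edge $e$.}
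\label{rowfig}
\end{figure}

\subsection{Connected sums.}\label{sums} The connected sum of links along chosen oriented components is well defined, and the order in which several summands are attached is immaterial \cite{Hashizume, Melikhov}. When a marked link is written as an iterated connected sum, each factor inherits a marking.

\begin{lemma}\label{factors}
Any two factorizations of a non-split marked link $L$ into prime links have the same marked factors, counted with multiplicity.
\end{lemma}

\begin{proof}
Consider finite families $\Sigma$ of disjoint spheres, each meeting $L$ transversally in two points, such that cutting along $\Sigma$ and capping off with unknotted arcs in balls leaves only prime links and unknots. Let $F(\Sigma)$ be the unordered list of the marked prime pieces. Every factorization arises in this way. An additional sphere can only cut an unknot off a piece, so it does not change $F$. Hence $F(\Sigma)=F(\Sigma\cup\Sigma')=F(\Sigma')$ whenever two families $\Sigma,\Sigma'$ are disjoint.

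Otherwise put them in general position. A sphere of $\Sigma'$ that meets $\Sigma$ contains two innermost discs, and one of these meets $L$ at most once. Its boundary lies on some $S\in\Sigma$. Surger $S$ along the disc, and push the two resulting spheres off $S$. By parity, each meets $L$ in two points or in none. If one misses $L$, it bounds a ball missing $L$, since $L$ is non-split, and we discard it. Add the remaining one or two spheres to $\Sigma$. The piece between them and $S$ is an unknot, so we can then delete $S$ without changing $F$. This reduces the number of intersection circles with $\Sigma'$, and induction finishes the proof.
\end{proof}

The \textit{factor tree} of $L$ has a vertex for each component of $L$ and a vertex for each prime factor, and joins each factor to the components that occur in it. It is a tree because a connected sum glues two such graphs at one vertex.

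\section{A linear bound on the number of flypes}\label{flypes}

In this section we identify a diagram with the result of turning it over, so the side on which a flype is performed does not matter. A crossing keeps its identity under a flype, even when it is the crossing that moves.

\begin{proposition}\label{bound}
Let $D,E$ be prime alternating diagrams of the same marked link, and let $r$ be one of the $n$ crossings of $E$. Then $D$ can be taken to $E$ by at most $n$ flypes, of which only the first may move $r$.
\end{proposition}

\begin{proof}
Theorem \ref{tait} gives some sequence of flypes. Two consecutive flypes $D_1\to D_2\to D_3$ determine two flyping circles in $D_2$. If their pairs of poles differ, the circles bound disjoint discs by Lemma \ref{disjoint}. The flypes then move different crossings and can be performed in the opposite order. If the poles agree, choose a bead that neither flype moves, and apply Remark \ref{row} to the row of all other beads. It shows that two different crossings can be moved in the opposite order, and that two moves of one crossing can be replaced by at most one.

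We may therefore sort the sequence according to the crossing moved, beginning with $r$, and then merge the flypes that move the same crossing.
\end{proof}

\section{A greedy algorithm for \textsc{alternating link equivalence}}\label{algorithm}

\subsection{The normal form.} A \textit{state} is a marked prime alternating diagram with a non-empty ordered list of \textit{frozen} crossings that span a connected subgraph, and a chosen half-edge at each of them. States are taken up to planar isotopy only. Number the half-edges at the $i$th frozen crossing $4i-3,\dots,4i$, counterclockwise from the chosen one.

A flyping circle is \textit{free} if all frozen crossings lie strictly on one side of it. The other side is its \textit{inside}, and the flype performed on the inside is a \textit{free flype}. Free flypes take states to states, and their inverses are free.

Suppose a state $s$ has an unfrozen crossing. Among the numbered half-edges that lead to unfrozen crossings, take the lowest. Let $e$ be its edge and $x$ the unfrozen end of $e$. A \textit{candidate} is a free circle that crosses $e$, or equivalently has $x$ inside. Any two candidates are nested: one has inside it the crossing of the other and all crossings inside the other. For different pairs of poles this follows from Lemma \ref{disjoint}, since the insides share $x$ and the outsides share the frozen crossings. For equal poles, both insides are rows that begin at $e$. So if there are candidates, there is a unique \textit{outermost} one. Define a new state $\Phi(s)$ by the following rule.

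\vspace{0.08in}
\textbf{Greedy rule.} \textit{Flype along the outermost candidate, if there is one. Then freeze the crossing that is now at the end of $e$, choosing its half-edge on $e$.}
\vspace{0.08in}

\begin{lemma}\label{greedy}
If $s$ and $s'$ are related by free flypes, then so are $\Phi(s)$ and $\Phi(s')$.
\end{lemma}

\begin{proof}
We may assume that one free flype takes $s$ to $s'$. Let $d$ be the crossing it moves, $\alpha,\beta$ its poles, and $\Delta$ its support. Let $\delta$ be its circle in $s$, and $\delta'$ the circle of its inverse in $s'$. Every edge that meets $\Delta$ has an end in $\Delta$, so edges between frozen crossings are untouched, and the same half-edge defines $e$ in both states. The following claim also holds with the two states exchanged.

\smallskip
\textbf{Claim.} Let $\gamma$ be a candidate in $s$ whose pair of poles is not $\{\alpha,\beta\}$ and which does not lie inside $\delta$. Then $\gamma$ is a candidate in $s'$, with the same crossings inside. If it is outermost in both states, the lemma holds.

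\textit{Proof of Claim.} By Lemma \ref{disjoint}, we can draw $\gamma$ disjoint from $\Delta$. The part of $e$ between its frozen end and $\gamma$ also misses $\Delta$: this is clear if $\Delta$ is inside $\gamma$, and otherwise neither end of $e$ is in $\Delta$. This proves the first assertion. The flype along $\gamma$ leaves $\Delta$ alone or turns it over as a whole, and it puts the crossing to be frozen outside $\Delta$. So if $\gamma$ is outermost in both states, $\Phi(s)$ and $\Phi(s')$ differ by a free flype in $\Delta$.

\smallskip
\textit{Case 1: no candidate in either state has poles $\alpha,\beta$.} Then $\delta$ and $\delta'$ are not candidates, so no candidate lies inside them. By the Claim, the two states have the same candidates, and we are done if there are any. Suppose there are none. Of the four edges leaving $\Delta$, two are crossed by $\delta$ in $s$ and the other two by $\delta'$ in $s'$, so $e$ is not among them. Hence $x$ lies outside $\Delta$, and the given flype is still free after $x$ is frozen.

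\smallskip
\textit{Case 2: some candidate in one of the states has poles $\alpha,\beta$.} Consider the necklace with these poles. Since the frozen crossings span a connected graph, the beads containing none of them form a row. The edge $e$ enters this row at one end, say the left, as in Figure \ref{rowfig}, and the given flype moves $d$ within the row. Call a candidate \textit{large} if it has all single beads of the row inside. A large candidate is further out than every candidate with poles $\alpha,\beta$.

Let $\gamma$ be a candidate, in either state, with another pair of poles. It misses one of $\alpha,\beta$, and by Lemma \ref{disjoint} it passes through no single bead. All single beads touch the missed pole, so they lie on one side of $\gamma$. If they are inside, $\gamma$ is large. If they are outside, the leftmost bead of the row is not single, so the circle through $d$ and the gap at $e$ is a candidate, and it is further out than $\gamma$. Thus an outermost candidate is large or has poles $\alpha,\beta$.

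A large candidate surrounds $\delta$ or $\delta'$, so by the Claim both states have the same large candidates. If there are any, the same one is outermost in both, and the Claim finishes the proof. If there are none, then in each state the rule brings the rightmost single bead of the row to the left end, unless it is already there, and freezes it. In the two resulting states, the rest of the row has the same non-single beads in the same order, and the same number of single beads. By Remark \ref{row}, these states are related by flypes in the rest of the row, and such flypes are free.
\end{proof}

Let $D$ be a marked prime alternating diagram with $n$ crossings. An \textit{initial state} of $D$ is a state with one frozen crossing, whose diagram is $D$ or $D$ turned over. Applying $\Phi$ to it $n-1$ times freezes every crossing. The \textit{table} $t$ of this final state lists, in increasing order, the pairs of numbers that form edges, and says whether half-edge $1$ is an overpass. The table determines the unmarked diagram. It also orders and orients the components: take the lowest half-edge on each, directed away from its crossing. Write $J_1,\dots,J_k$ for the resulting oriented components, each given by its name and by whether its direction agrees with the marking. Call $(t;J_1,\dots,J_k)$ the \textit{record} of the initial state. It describes the marked link of $D$, since only flypes were performed.

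Let $R(D)$ be the set of records of all initial states of $D$ and of the diagrams one flype away from $D$.

\begin{proposition}\label{records}
The set $R(D)$ depends only on the marked link represented by $D$.
\end{proposition}

\begin{proof}
Let $s$ be an initial state, with frozen crossing $r$, of any prime alternating diagram of this marked link. A flype that does not move $r$ is free when performed on the side away from $r$. So by Proposition \ref{bound}, free flypes relate $s$ to one of the initial states used in $R(D)$. By Lemma \ref{greedy}, the two final states are related by free flypes too. A final state has no free circles, so they are equal. Hence $R(D)$ is the set of records of all initial states of all prime alternating diagrams of the marked link.
\end{proof}

In particular, two prime alternating diagrams represent the same link if and only if they give the same set of tables.

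\subsection{The algorithm and its correctness.} For a general diagram, we assemble the records of the factors along the factor tree. Words below are strings with brackets and separators, ordered lexicographically.

\begin{alg}\label{alg}
\

\textit{Input:} alternating diagrams $D_1,D_2$ with $n_1,n_2$ crossings.

\textit{Output:} Yes if they represent the same link, and No otherwise.
\steprule

\textit{Step 1.} Mark each diagram arbitrarily and separate it into its connected parts. As long as a simple closed curve meets a piece in two points and has crossings of that piece on both sides, cut along it and close up both halves. Discard the pieces with fewer than two crossings. Record the factor tree of each connected part.
\steprule

\textit{Step 2.} Compute $R(P)$ for each remaining piece $P$ by the greedy rule.
\steprule

\textit{Step 3.} For each connected part and each of its components $K_0$, root the factor tree at $K_0$. Working up from the leaves, compute the following words for each component $K$, in both of its orientations, and each child $P$ of $K$:
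\begin{align*}
w(P,K)&=\min\big\{\,(t,w(J_2),\dots,w(J_k)) \;:\; (t;K,J_2,\dots,J_k)\in R(P)\,\big\},\\
w(K)&=\text{the sorted list of the words $w(P,K)$ over all children $P$ of $K$.}
\end{align*}
The \textit{word of the part} is the least $w(K_0)$ over all choices of the root and its orientation.
\steprule

\textit{Step 4.} Sort the words of the parts of $D_1$, and likewise for $D_2$. Answer Yes exactly when the two lists agree.
\end{alg}

The minimum in Step 3 is over a non-empty set, since half-edge $1$ can be chosen to point along $K$.

\begin{thm}\label{algworks}
Algorithm \ref{alg} decides correctly whether $D_1$ and $D_2$ represent isotopic links.
\end{thm}

\begin{proof}
The pieces in Step 1 are connected. They are also alternating: each half has equally many over and under half-edges, and an uncut edge uses one of each, so the closing edge does too. The discarded pieces are unknots. By Theorem \ref{menasco}, Step 1 therefore finds the non-split parts of the link and a prime factorization of each. A link determines, and is determined by, the unordered list of its non-split parts. It remains to show that two parts have the same word exactly when they represent the same link.

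Suppose they represent the same link. The words involve neither the names nor the reference orientations of the components, so we may choose the markings to correspond under an isotopy. By Lemma \ref{factors}, the parts then have the same marked factors, and hence the same factor tree. By Proposition \ref{records}, corresponding factors have the same records. So Step 3 gives the same word.

Conversely, let $L_K$ be the connected sum of all factors below $K$ in the rooted tree, or the unknot if there are none. We show by induction that $w(K)$ determines $L_K$ together with its oriented component $K$. In each word $w(P,K)$, the table determines the link of $P$ with its oriented components $K,J_2,\dots,J_k$. The words $w(J_i)$ determine the links $L_{J_i}$ to be attached along the $J_i$. Attaching them, and summing the results along $K$, gives $L_K$. At the root we recover the link of the whole part.
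\end{proof}

\section{Complexity of the algorithm}\label{Poly}

\begin{thm}
Algorithm \ref{alg} runs in time polynomial in $n=\max\{n_1,n_2\}$. Hence \textsc{alternating link equivalence}, for arbitrary alternating diagrams, is in P.
\end{thm}

\begin{proof}
Components without crossings need only be counted, so we disregard them. Each diagram then has at most $n$ components and at most $n$ factors. Step 1 makes fewer than $n$ cuts in each diagram, and a cut is found by looking for two regions that share two edges.

A prime diagram with $m$ crossings has $m+2$ regions, and so at most $m(m+2)$ flyping circles. Testing a crossing and a region, and finding the sides of their circle, takes $O(m)$ operations. Thus $\Phi$ takes $O(m^3)$ operations, and a record takes $O(m^4)$. The set $R(P)$ comes from $O(m^2)$ diagrams with at most $8m$ initial states each. Step 2 therefore takes $O(n^7)$ operations in all, on numbers of $O(\log n)$ bits, and produces $O(n^3)$ records.

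Each word in Steps 3 and 4 contains at most one table for each factor, so it has length $O(n\log n)$. For each of the at most $n$ roots in a diagram, each record is used at most once. So these steps form and sort polynomially many words of polynomial length.
\end{proof}

\end{document}
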